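\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ep}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\bar x}

\begin{document}

\title[Optimal noise levels for critical dynamical systems]
{Optimal noise levels and exceptional orbits in the central limit
theorem for critical dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one dimensional maps perturbed by weak independent noise.
For critical circle maps with any irrational rotation number, and for
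infinitely renormalizable unimodal maps of bounded type, we characterize
the points of the attractor at which the effective noise obeys a central
limit theorem. They include the critical orbit and almost every point,
but the other points form a residual set. This disproves two conjectures
of D\'iaz-Espinosa and de la Llave.

For maps of bounded type we find the necessary and sufficient condition on
the noise level $\sigma$ for the Gaussian behavior to last up to time $N$.
On the critical orbit of the quadratic Feigenbaum map it is
$\sigma N^{2.7266\ldots}\to0$. For this map we also prove the central limit
theorem at Lebesgue almost every point of the interval.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the random recursion
\begin{equation}\label{system}
x_{n}=f(x_{n-1})+\sigma\xi_{n},\qquad x_0=x,
\end{equation}
where $f$ is a one dimensional map and the $\xi_n$ are independent centered
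random variables. Our aim is to decide from which initial points $x$, and
for which noise levels $\sigma$, the effective noise $x_n-f^n(x)$ is
asymptotically Gaussian.

The papers \cite{CNR,SWM} predicted that, at the accumulation of period
doubling, each renormalization multiplies the noise level by a universal
constant $\kappa=6.619\ldots$. The growth of the linearized variance was
established in \cite{VSK}, and rigorous bounds for $\kappa$ are in \cite{BOT}.

D\'iaz-Espinosa and de la Llave \cite{DL} proved a central limit theorem for
\eqref{system} under a Lyapunov condition on the orbit and a smallness
condition on $\sigma$. They verified the Lyapunov condition on the critical
orbit in two cases. For period doubling they obtained all times. For
critical circle maps with golden mean rotation number they obtained the
times with sparse Fibonacci expansion, and all times under an unverified
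numerical hypothesis. For the quadratic Feigenbaum map their condition on
the noise is $\sigma_n n^{\gamma+1}\to0$ with $\gamma=3.8836\ldots$.
They conjectured that the Gaussian limit holds at every point of the basin
of the Feigenbaum attractor and at every point of the circle
\cite[Section 4.6.6 and the last remark of Section 5]{DL}.
The closest later work that we know is \cite{DMA}. It treats circle
homeomorphisms with a break and eventually golden mean rotation number, at
the closest return times.

We obtain the following improvements.
\begin{itemize}
\item The smallness condition on $\sigma$ is replaced by one that is
optimal for critical maps of bounded type. For the quadratic Feigenbaum map
the exponent $4.8836\ldots$ becomes $\log_2\kappa=2.7266\ldots$.
\item For circle maps the theorem holds at all times, for all irrational
rotation numbers, in class $C^3$, and with no numerical hypothesis.
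\item Both conjectures are false, and we identify the exceptional points of
the attractor exactly. Their almost everywhere versions are true for
critical circle maps and for quadratic period doubling.
\end{itemize}

We use the Lyapunov functions of \cite{DL}, but our proofs rest on real
bounds and the Koebe principle instead of the spectra of renormalization
operators. Expressing Lyapunov functions through the lengths of dynamical
intervals goes back to \cite{VSK}; see also \cite{DMA}, where Denjoy's
inequality is used to produce many intervals of comparable length. Its
substitute here is the boundedness of the derivatives at closest return
times, a known consequence of the real bounds \cite{dFdM,dFG}.

Section \ref{results} states the results. Section \ref{general} proves the
two general theorems. Section \ref{geometry} estimates the Lyapunov
functions of critical maps, and Section \ref{critical} deduces the limit
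theorems on the attractor. Section \ref{typical} treats Lebesgue typical
orbits for period doubling. Section \ref{extensions} lists what remains open.

\section{Statement of results}\label{results}

We make two standing assumptions.
\begin{itemize}
\item[A1.] $f:M\to M$ is $C^2$, where $M$ is $\mathbb R$, $\mathbb T^1$ or
$I=[-1,1]$. In \eqref{system}, a circle map is replaced by a lift, and an
interval map by any $C^2$ extension to $\mathbb R$.
\item[A2.] The $\xi_j$ are independent, $\Ep\xi_j=0$, and
$C_0^{-1}\le\|\xi_j\|_2\le\|\xi_j\|_p\le C_0$ for some $p>2$. We put
$s=\min(p,3)$.
\end{itemize}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $f,p,C_0$,
and $A\asymp B$ if also $B\lesssim A$. Let
\[
\bx_j=f^j(x),\qquad a_{j,n}=Df^{n-j}(\bx_j),\qquad
\Lambda_r(x,n)=\sum_{j=1}^n|a_{j,n}|^r .
\]
The linearized noise $L_n=\sum_{j=1}^n a_{j,n}\xi_j$ has variance
$V_n\asymp\Lambda_2(x,n)$. Put
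\[
l_n=\frac{L_n}{\sqrt{V_n}},\qquad
w_n(x,\sigma)=\frac{x_n-\bx_n}{\sigma\sqrt{V_n}} .
\]
The \emph{Lyapunov condition} at $x$ is
\begin{equation}\label{lyap}
\Lambda_p(x,n)/\Lambda_2(x,n)^{p/2}\longrightarrow0 .
\end{equation}
Unless a subsequence is mentioned, $n$ runs through all positive integers.
If $\omega(x,n)=\max_j a_{j,n}^2/\Lambda_2(x,n)$, then
\begin{equation}\label{omega}
\omega^{r/2}\le\Lambda_r/\Lambda_2^{r/2}\le\omega^{r/2-1}\qquad(r>2),
\end{equation}
so \eqref{lyap} is equivalent to $\omega(x,n)\to0$.

\subsection{General results for one dimensional systems}

\begin{defn}
Numbers $0<r_1\le\dots\le r_n$ are \emph{admissible radii} for $(x,n)$ if,
for $1\le j\le n$, we have $a_{j,n}\ne0$ and
\[
|D^2f^{n-j}(y)|\le\frac{a_{j,n}^2}{2r_j}
\quad\text{whenever}\quad|y-\bx_j|\le\frac{r_j}{|a_{j,n}|}.
\]
Let $\cN(x,n)$ be the infimum of $\big(\sum_j a_{j,n}^2/r_j^2\big)^{1/2}$
over all admissible radii.
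\end{defn}

\begin{thm}\label{main}
Let $\epsilon=\sigma\cN(x,n)$ and let $\Phi$ be the standard Gaussian
distribution function. With $C$ depending only on $p$ and $C_0$,
\begin{gather}
\Pb\big[|w_n-l_n|>u\big]\le C(\epsilon^2+\epsilon/u)\qquad(u>0),\label{lin}\\
\sup_z\big|\Pb[w_n\le z]-\Phi(z)\big|\le
C\Big(\frac{\Lambda_s(x,n)}{\Lambda_2(x,n)^{s/2}}+\sqrt\epsilon\Big).\label{BE}
\end{gather}
In particular $w_{n_k}(x,\sigma_k)$ converges in law to the standard
Gaussian if \eqref{lyap} holds along $(n_k)$ and $\sigma_k\cN(x,n_k)\to0$.
\end{thm}

\begin{remk}
If $f$ is $C^2$ conjugate to a rotation, constant radii are admissible and
the condition is $\sigma\sqrt n\to0$, whereas \cite[Theorem 2.1]{DL} needs at
least $\sigma n^{5/2}\to0$. On the other hand, Theorem \ref{main} is empty
if the orbit hits a critical point at a positive time before $n$, while
that of \cite{DL} is not.
\end{remk}

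To discuss optimality we ask how long the Gaussian regime lasts.

\begin{defn}
Let $\sigma_k\to0$ and $N_k\to\infty$. The central limit theorem (CLT)
\emph{holds up to time $N_k$} at $x$ if $w_{n_k}(x,\sigma_k)$ converges in
law to the standard Gaussian for every sequence $n_k\to\infty$ with
$n_k\le N_k$.
\end{defn}

When $f$ has a single critical point $c$, we put
\[
d_t=|\bx_t-c|,\qquad
\Theta(x,N)=\max_{1\le t<N}\frac{\sqrt{\Lambda_2(x,t)}}{d_t}.
\]
Thus $\sigma\Theta$ compares the standard deviation of the noise with the
distance to $c$.

\begin{thm}\label{necessary}
Let $M$ be compact and suppose that $|f'(y)|\asymp|y-c|^{\ell-1}$ on $M$,
for an interior point $c$ and some $\ell>1$. Suppose that $d_t>0$ for all
$t\ge1$ and that $\Lambda_2(x,n)\to\infty$. If the CLT holds up to time
$N_k$ at $x$, then $\sigma_k\Theta(x,N_k)\to0$.
\end{thm}

\subsection{Results for critical circle maps and infinitely renormalizable maps}

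We consider two classes of $C^3$ maps with a single critical point $c$.
Near $c$ we require $f=f(c)\pm\phi^\ell$, with $\ell\ge2$ an integer and
$\phi$ a $C^3$ diffeomorphism vanishing at $c$.
\begin{itemize}
\item[(C)] $f$ is an orientation preserving circle homeomorphism with
irrational rotation number. The $q_m$ are the denominators of its
convergents, and $X=\mathbb T^1$.
\item[(U)] $f$ is an even unimodal map of $I$, with negative Schwarzian
derivative on a neighborhood of $I$ and only repelling periodic orbits.
It is infinitely renormalizable with periods $q_m$, and $q_{m+1}/q_m$ is
bounded. The attractor $X$ is the closure of the critical orbit.
\end{itemize}
We say that $f$ has \emph{bounded type} if $q_{m+1}/q_m$ is bounded. This
is not assumed in class (C). In both classes $f|_X$ is a minimal
homeomorphism, conjugate to a rotation \cite{Yoc} or to an adding machine
\cite{dMvS}. We denote by $\mu$ its invariant probability measure and by
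$f^{-1}$ its inverse on $X$. In class (C), ``almost every'' may refer
either to $\mu$ or to Lebesgue measure. In class (U) it refers to $\mu$.
Define
\[
R(n)=\Lambda_2(f^{-n}(c),n)=\sum_{i=0}^{n-1}|Df^i(f^{-i}(c))|^2 .
\]

\begin{thm}\label{points}
Let $f$ be of class {\rm(C)} or {\rm(U)}. For $x\in X$ the following are
equivalent:
\begin{itemize}
\item[(a)] the Lyapunov condition \eqref{lyap} holds;
\item[(b)] $\Lambda_2(x,n)\to\infty$;
\item[(c)] $R(n)\,|f^n(x)-c|^{2\ell-2}\to\infty$.
\end{itemize}
Call such points \emph{regular}. Then:
\begin{itemize}
\item[P1.] If $x$ is regular and $\sigma_n\to0$ fast enough, then
$w_n(x,\sigma_n)$ converges in law to the standard Gaussian. If $x$ is not
regular and the $\xi_j$ are identically distributed and not Gaussian, this
convergence fails for every sequence $\sigma_n>0$.
\item[P2.] The points $f^l(c)$, $l\ge0$, are regular, and so is almost every
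point.
\item[P3.] The points that are not regular form a residual subset of $X$.
\item[P4.] At every $x\in X$, \eqref{lyap} holds along some subsequence.
\end{itemize}
\end{thm}

Part P2 removes the extra hypotheses of \cite[Theorems 2.4 and 2.5]{DL}.
Parts P1 and P3 disprove the two conjectures. For the noise level we need
\[
K_m=\frac{\sqrt{\Lambda_2(c,q_m)}}{|f^{q_m}(c)-c|},\qquad
\vartheta_m(x)=\min\Big\{1,\ \min_{1\le t\le q_m}\frac{d_t}{|f^{q_m}(c)-c|}\Big\}.
\]

\begin{thm}\label{level}
Let $f$ be of class {\rm(C)} or {\rm(U)}, and let $x\in X$ satisfy $d_t>0$
for all $t\ge1$.
\begin{itemize}
\item[N1.] If $f$ has bounded type and $x$ is regular, the CLT holds up to
time $N_k$ if and only if $\sigma_k\Theta(x,N_k)\to0$.
\item[N2.] If $x=f^l(c)$ with $l\ge0$, and $m_k\to\infty$, the CLT holds up
to time $q_{m_k}+1$ if and only if $\sigma_kK_{m_k}\to0$.
\item[N3.] There is $\eta>1$ such that, for large $m$ and $q_{m-1}<n\le q_m$,
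\[
\sup_z\big|\Pb[w_n\le z]-\Phi(z)\big|\lesssim
\big(\eta^{-m/2}\vartheta_m(x)^{1-\ell}\big)^{s-2}
+\big(\sigma K_m/\vartheta_m(x)\big)^{1/2}.
\]
For large $m$ we have $\vartheta_m(f^l(c))\gtrsim1$, and
$\vartheta_m(x)\ge m^{-A}$ for almost every $x$, where $A=A(f)$.
\end{itemize}
\end{thm}

\subsection{Results for period doubling and for the golden mean}

Consider now the analytic maps of \cite{DL}. These are the unimodal maps
whose renormalizations converge exponentially to a period doubling fixed
point, and the critical circle maps with golden mean rotation number.
By \cite[Corollaries 4.8 and 5.4]{DL} and the convergence of
renormalization, there are exponents $\nu$ and $\gamma_*$, depending only
on $\ell$, such that
\begin{equation}\label{scaling}
\sqrt{\Lambda_2(c,q_m)}\asymp q_m^{\nu},\qquad K_m\asymp q_m^{\gamma_*}.
\end{equation}
For quadratic period doubling the fixed point $g$ solves
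$g(x)=\lambda^{-1}g(g(\lambda x))$, $g(0)=1$. Here $K_m\asymp\kappa^m$,
where $\kappa^2$ is the leading eigenvalue of
\[
h\longmapsto\lambda^{-2}\big[g'(g(\lambda x))^2\,h(\lambda x)+h(g(\lambda x))\big].
\]
By \cite{BOT}, $\lambda=-0.399535\ldots$ and $\kappa=6.619036\ldots$. Hence
\[
\gamma_*=\log_2\kappa=2.7266\ldots,\qquad
\nu=\log_2(\kappa|\lambda|)=1.4030\ldots.
\]

\begin{cor}\label{exponents}
For these maps, $x\in X$ is regular if and only if
\[
n^{\nu}\,|f^n(x)-c|^{\ell-1}\to\infty .
\]
At $x=f^l(c)$, $l\ge0$, the CLT holds up to time $N_k$ if and only if
$\sigma_kN_k^{\gamma_*}\to0$. At almost every $x\in X$ this condition is
necessary, and $\sigma_kN_k^{\gamma_*}(\log N_k)^A\to0$ is sufficient.
\end{cor}

The Feigenbaum attractor has Lebesgue measure zero, so typical orbits in its
basin need a separate theorem.

\begin{thm}\label{basin}
Let $f$ be a period doubling map as above, with $\ell=2$. For Lebesgue
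almost every $x\in I$ the Lyapunov condition holds, and $w_n(x,\sigma_n)$
converges in law to the standard Gaussian if $\sigma_n\to0$ fast enough.
However, at some points of the basin of $X$ the Lyapunov condition fails
along every subsequence.
\end{thm}

The proof of Theorem \ref{basin} uses published numerical bounds on $g$ and
$\kappa$. Theorems \ref{main}--\ref{level} use no numerical input.

\section{Proof of Theorem \ref{main} and Theorem \ref{necessary}}\label{general}

\subsection{Proof of the central limit theorem (Theorem \ref{main})}

We transport the random orbit to time $n$ by the deterministic map, as in
the nonlinear variation of constants formula. The result is a martingale
plus a small error.

It suffices to prove \eqref{lin} with $\epsilon^2=\sigma^2\sum a_j^2/r_j^2$,
where $a_j=a_{j,n}$ and $(r_j)$ are any admissible radii. Let $h_j=f^{n-j}$
and $J_j=\{y:|y-\bx_j|\le r_j/|a_j|\}$. On $J_j$, integration of the bound on
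$h_j''$ gives $|h_j'-a_j|\le|a_j|/2$ and
\begin{equation}\label{tube}
|h_j(y)-\bx_n|\ge\tfrac34|a_j||y-\bx_j|,\qquad
|h_j'(y)-a_j|\le|a_j|\,\frac{|h_j(y)-\bx_n|}{r_j}.
\end{equation}
Put $z_j=f(x_{j-1})$ and $Y_j=h_j(x_j)-\bx_n$. Then $Y_0=0$,
$Y_n=x_n-\bx_n$, and $h_j(z_j)-\bx_n=Y_{j-1}$. Let $\tau$ be the first
$j\le n$ with $|Y_j|>r_j/4$ or $\sigma|a_j\xi_j|>r_j/4$, and let
$\tau=\infty$ if there is none.

We claim that
\begin{equation}\label{inside}
|z_j-\bx_j|\le r_j/(2|a_j|)\qquad\text{for } j\le\tau\wedge n .
\end{equation}
This is clear for $j=1$. If it holds for some $j<\tau\wedge n$, then
$x_j\in J_j$. Since $h_j$ is monotone on $J_j$, it maps $[\bx_j,x_j]$ to within
$r_j/4\le r_{j+1}/4$ of $\bx_n$. So $h_{j+1}$ maps the interval
$f([\bx_j,x_j])$, which contains $\bx_{j+1}$ and $z_{j+1}$, to within
$r_{j+1}/4$ of $\bx_n$. By \eqref{tube}, this interval contains neither of the
points $\bx_{j+1}\pm r_{j+1}/(2|a_{j+1}|)$. This proves \eqref{inside}.

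Define
\[
M_k=\sigma\sum_{j\le k\wedge\tau}h_j'(z_j)\xi_j,\qquad
Q_k=\sigma^2\sum_{j\le k}\frac{a_j^2\xi_j^2}{4r_j},\qquad
Z=\sigma^2\sum_{j\le n}\frac{a_j^2\xi_j^2}{r_j^2}.
\]
Then $(M_k)$ is a martingale, $Q_k\le r_kZ/4$, and $\Ep Z\le C\epsilon^2$.
By Taylor's formula and \eqref{inside},
\begin{equation}\label{taylor}
|Y_k-M_k|\le Q_k\qquad\text{if } k\le\tau\text{ and }\sigma|a_k\xi_k|\le r_k/4 .
\end{equation}
Let $M^*=\max_k|\sum_{j\le k}(M_j-M_{j-1})/r_j|$. Doob's inequality gives
$\Ep(M^*)^2\le C\epsilon^2$. Since $r_j$ is nondecreasing, summation by
parts gives $|M_k|\le2r_kM^*$, as in the H\'ajek--R\'enyi inequality.

The event $B=\{M^*\le1/16,\ Z\le1/16\}$ has $\Pb[B^c]\le C\epsilon^2$. On
$B$ we have $\sigma|a_k\xi_k|\le r_k/4$ for all $k$. Moreover \eqref{taylor}
gives $|Y_k|\le r_k/8+r_k/64$ for $k\le\tau\wedge n$. Hence $\tau=\infty$ on $B$.

Next consider the martingale sum
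$S=\sigma\sum_{j\le n\wedge\tau}(h_j'(z_j)-a_j)\xi_j$. On $\{j\le\tau\}$ we
have $|Y_{j-1}|/r_j\le\min(1/4,\,2M^*+Z/4)$, so
$Y_{j-1}^2/r_j^2\le8(M^*)^2+Z$. By orthogonality and \eqref{tube},
\[
\Ep S^2\le C\sigma^2\sum_ja_j^2\,\Ep\big[Y_{j-1}^2/r_j^2;\ j\le\tau\big]
\le C\sigma^2\Lambda_2\,\epsilon^2 .
\]
By the Cauchy--Schwarz inequality, $\Ep Q_n\le C\sigma\sqrt{\Lambda_2}\,\epsilon$.
On $B$ we have $|Y_n-\sigma L_n|\le|S|+Q_n$. Therefore
$\Ep[|w_n-l_n|;B]\le C\epsilon$, and \eqref{lin} follows from Markov's
inequality.

The Berry--Esseen theorem \cite[Chapter V]{Pet} gives
$\sup_z|\Pb[l_n\le z]-\Phi(z)|\le C\Lambda_s/\Lambda_2^{s/2}$. Combining
it with \eqref{lin} for $u=\sqrt\epsilon$ gives \eqref{BE}. The last
assertion follows from \eqref{omega}. \qed

\subsection{Proof of the necessary condition (Theorem \ref{necessary})}

The point is that a Gaussian which straddles $c$ is not mapped to a Gaussian.
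Let $s_t=\sigma_k\sqrt{V_t}$ and suppose that the conclusion fails. Then, for
any small enough $e>0$ and along a subsequence, there is a first time
$t=t_k<N_k$ with $s_t\ge e\,d_t$. Since $\sigma_k\to0$, we have $t_k\to\infty$.

We use the recursion $V_{t+1}=f'(\bx_t)^2V_t+\Ep\xi_{t+1}^2$. By minimality
of $t$ it gives $s_t\lesssim e+\sigma_k$. We may therefore assume that
$|f(y)-f(c)|\asymp|y-c|^\ell$ for $|y-c|\le s_t$. Since $V_{t+1}\to\infty$,
it also gives
\[
s_{t+1}\asymp d_t^{\ell-1}s_t,\qquad
w_{t+1}=\frac{f(x_t)-f(\bx_t)}{s_{t+1}}+o(1)\quad\text{in probability}.
\]
Both $w_t$ and $w_{t+1}$ converge in law to the standard Gaussian, and
$d_t/s_t\le1/e$. So there is $c_e>0$ such that, for fixed $0<u\le1$ and
large $k$,
\[
\Pb\big[|x_t-c|\le us_t\big]\ge c_eu,\qquad
\Pb\big[s_t/2\le|x_t-c|\le s_t\big]\ge c_e .
\]
Passing to a subsequence, $s_t/d_t$ is bounded or tends to infinity.

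If it is bounded, then on the first event $w_{t+1}$ lies, up to $o(1)$, in a
deterministic interval of length $C'u^\ell$, with $C'$ independent of $u$.
The Gaussian density is less than $1$, so $c_eu\le C'u^\ell$. This is false
for small $u$.

If $s_t/d_t\to\infty$, then on the second event
$|f(x_t)-f(\bx_t)|/s_{t+1}\gtrsim(s_t/d_t)^{\ell-1}\to\infty$. So
$(w_{t+1})$ is not tight, again a contradiction. \qed

\section{Real bounds and the growth of the Lyapunov functions}\label{geometry}

From now on $f$ is of class (C) or (U), and all levels $m$ are large. The
$\tau$-scaled neighborhood of an interval $J$ is obtained by attaching an
interval of length $\tau|J|$ on each side.

\subsection{The real bounds}

In class (C) we use the bounds of Herman and \'Swi\c{a}tek in the following
form \cite[Section 3]{dFdM}. Uniformly in $m$ and $y\in\mathbb T^1$,
\begin{equation}\label{real}
|f^{q_m}(y)-y|\asymp|f^{-q_m}(y)-y|,\qquad
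|f^{q_{m+1}}(c)-c|\asymp|f^{q_m}(c)-c| .
\end{equation}
Put $X_m=\mathbb T^1$. Let $J_m(y)$ be the arc around $y$ with endpoints
$f^{\pm q_{m-1}}(y)$.

In class (U), let $U_m\ni c$ be the open restrictive interval of period
$q_m$, whose boundary consists of a periodic point and its reflection. We
use Sullivan's bounds \cite[Chapter VI, Section 2]{dMvS}. They state that
$|U_{m+1}|\asymp|U_m|\to0$, and that $f^{q_m-1}$ maps an interval
$W_m\supset f(U_m)$ diffeomorphically onto the $\tau$-scaled neighborhood of
$U_m$, with $\tau>0$ independent of $m$. For $1\le j\le q_m$, let
$\Delta_j\subset f^{j-1}(W_m)$ be the interval mapped onto $U_m$ by
$f^{q_m-j}$. These intervals are disjoint, and $f$ maps each into the next,
cyclically. Their union $X_m$ contains $X_{m+1}$ and $X$. Let $J_m(y)$ be
the one containing $y$.

In both classes put $\delta_m(y)=|J_m(y)|$ and $\delta_m=\delta_m(c)$.

\begin{lem}\label{basic}
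There is $\theta_0>0$ for which the following hold.
\begin{itemize}
\item[G1.] $q_{m+2}\ge2q_m$, and
$\delta_{m+1}\asymp\delta_m\asymp|f^{q_m}(c)-c|\to0$.
\item[G2.] If $|y-c|\le\theta_0\delta_m$, then $y\in J_m(c)$ and
$|f^i(y)-c|>\theta_0\delta_m$ for $1\le i\le q_m$. Any $q_m$ consecutive
points of an orbit in $X_m$ include a point of $J_m(c)$.
\item[G3.] $\delta_m(z)\asymp\delta_m(y)$ for $z\in J_m(y)$, and
$f^{q_m}(y)\in J_m(y)$. If $z\in X\cap J_m(c)$, then
$f^i(z)\in J_m(f^i(c))$ for all $i\in\mathbb Z$.
\item[G4.] $\sum_{j=1}^{q_m}\delta_m(f^j(y))^{-2}\asymp
\sum_{j=1}^{q_m}\delta_m(f^j(c))^{-2}$ for all $y\in X_m$.
\end{itemize}
\end{lem}

\begin{proof}
In class (U), take $\theta_0$ so small that $|y-c|\le\theta_0\delta_m$ implies
$y\in U_{m+1}$. Everything then follows from the cyclic structure and from
$f^{q_m}(c)\in U_m\setminus U_{m+1}$.

In class (C), G1 follows from \eqref{real}. With $q=q_{m-1}$, the arcs
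$[f^{iq}(y),f^{(i+1)q}(y)]$, $-2\le i\le1$, have comparable lengths by
\eqref{real}. If $z\in J_m(y)$, then $J_m(z)$ contains one of these arcs and
is contained in their union. This gives the first part of G3. The rest of
G3 holds for rotations, hence for $f$.

If $y$ and $f^i(y)$ are both within $\theta_0\delta_m$ of $c$ and $\theta_0$
is small, then $f^i(y)$ is interior to $J_{m+1}(y)$, by G1 and G3. For a
rotation this is impossible when $0<i<q_{m+1}$. Also the arcs $f^i(J_m(c))$,
$0\le i<q_m$, cover the circle. This proves G2. Finally, every $y$ lies in
$J_m(f^i(c))$ for some $0\le i<q_m$, so G4 follows from G3.
\end{proof}

\subsection{Estimating the derivatives}

\begin{lem}\label{koebe}
Let $f^k$ be a diffeomorphism on an interval $T\supset J$, and let $f^k(T)$
contain the $\tau$-scaled neighborhood of $f^k(J)$. In class {\rm(C)} assume
also that $\sum_{i<k}|f^i(T)|\le8$. Then for $0\le i\le k$,
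\[
|Df^i|\asymp|f^i(J)|/|J|,\qquad|D^2f^i|\lesssim|Df^i|/|J|
\]
on the $\tau'$-scaled neighborhood of $J$. Here $\tau'>0$ and the constants
depend only on $f$ and $\tau$.
\end{lem}

\begin{proof}
Let $J'\subset T$ be the preimage of the $\tau/2$-scaled neighborhood of
$f^k(J)$. By the Koebe principle \cite[Chapter IV, Sections 1 and 3]{dMvS},
each $f^{k-i}$ has bounded distortion on $f^i(J')$. Hence each $f^i$ has
bounded distortion on $J'$. Also $|J'|\asymp|J|$, and $J'$ contains a
definite scaled neighborhood of $J$.

The Schwarzian derivative $Sf$ is negative in class (U). In class (C) it is
bounded above, because it tends to $-\infty$ at $c$. The chain rule
$Sf^i=\sum_{j<i}(Sf\circ f^j)(Df^j)^2$ gives $Sf^i\le C|J|^{-2}$ on $J'$.
The function $v=|Df^i|^{-1/2}$ is comparable to a constant $v_0$ on $J'$, and
$v''=-\frac12v\,Sf^i\ge-Cv_0|J|^{-2}$. So, for $y_0\in J$, the function
$v(y)+Cv_0(y-y_0)^2/|J|^2$ is convex and $O(v_0)$ on $J'$. Therefore
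$|v'|\lesssim v_0/|J|$ on a smaller scaled neighborhood of $J$.
\end{proof}

For $y\in X_m$ and $0\le k\le q_m$ put
\[
\theta_m(y,k)=\min\Big\{1,\ \min_{0\le i<k}|f^i(y)-c|/\delta_m\Big\}.
\]

\begin{lem}\label{deriv}
Let $\theta=\theta_m(y,k)$. Then
\begin{equation}\label{D1}
|Df^k(y)|\asymp\theta^{\ell-1}\,\frac{\delta_m(f^k(y))}{\delta_m(y)} .
\end{equation}
There is $\theta_1>0$, depending only on $f$, such that if $\theta>0$ then
\begin{equation}\label{D2}
|D^2f^k(z)|\lesssim\frac{|Df^k(y)|}{\theta\,\delta_m(y)}
\qquad\text{for }|z-y|\le\theta_1\theta\,\delta_m(y).
\end{equation}
\end{lem}

\begin{proof}
Write $y_i=f^i(y)$. In class (U), call a time $i<k$ \emph{close} if
$y_i\in U_m$. There is at most one close time. In class (C), let $T(y)$ be
the arc around $y$ with endpoints $f^{\pm2q_{m-1}}(y)$, and call $i<k$ close
if $c\in T(y_i)=f^i(T(y))$. The arc $T(y)$ is the union of four arcs, each of
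which has $q_m$ iterates with disjoint interiors. So there are at most eight
close times, and $\sum_{i<k}|T(y_i)|\le4$. By \eqref{real}, $T(y_i)$
contains a definite scaled neighborhood of $J_m(y_i)$.

Write $f^k$ as a composition of boundedly many factors. Each close time
gives one factor $f$, and each maximal run $i\le j<i'$ of other times gives
one factor $f^{i'-i}$. Lemma \ref{koebe} applies to the run, with
$J=J_m(y_i)$. Near $y_i$ this factor has derivative comparable to
$\delta_m(y_{i'})/\delta_m(y_i)$, and the ratio of its second derivative to
its first is $O(1/\delta_m(y_i))$.

At a close time, $\delta_m(y_i)\asymp\delta_m$, $|y_i-c|\lesssim\delta_m$ and
$\delta_m(y_{i+1})\asymp\delta_m^\ell$. In class (U) the last relation holds
because $f^{q_m}(U_m)$ covers at least half of $U_m$, so that
$|f(U_m)|\asymp|\Delta_1|$ by Lemma \ref{koebe}. Thus
\[
|f'(y_i)|\asymp\Big(\frac{|y_i-c|}{\delta_m}\Big)^{\ell-1}
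\frac{\delta_m(y_{i+1})}{\delta_m(y_i)} .
\]
By G2, at most one time has $|y_i-c|\le\theta_0\delta_m$, and such a time is
close. Multiplying the factors gives \eqref{D1}.

Now let $z$ be as in \eqref{D2}, with $\theta_1$ small. By induction over the
factors, at the start $i$ of each factor we have
\[
|Df^i(z)|\asymp|Df^i(y)|\lesssim\delta_m(y_i)/\delta_m(y),\qquad
|f^i(z)-y_i|\lesssim\theta_1\theta\,\delta_m(y_i).
\]
Indeed, the second bound keeps $f^i(z)$ in the neighborhood given by Lemma
\ref{koebe} or, at a close time, within $|y_i-c|/2$ of $y_i$. In the latter
case $|f''/f'|\lesssim1/(\theta\delta_m)$ at $f^i(z)$. By the chain rule, each
factor contributes $O(1/(\theta\delta_m(y)))$ to $D^2f^k(z)/Df^k(z)$.
\end{proof}

By \eqref{D1} and G3,
\begin{equation}\label{return}
|Df^{q_m}(y)|\asymp\theta_m(y,q_m)^{\ell-1}\le1\qquad(y\in X_m).
\end{equation}
By \eqref{D1} and G1--G4,
\begin{equation}\label{Km}
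\sum_{j=1}^{q_m}\delta_m(f^j(y))^{-2}\asymp K_m^2\quad(y\in X_m),\qquad
R(q_m)\asymp\Lambda_2(c,q_m)\asymp\delta_m^2K_m^2 .
\end{equation}

\subsection{Growth of the Lyapunov functions}

\begin{lem}\label{growth}
There is $\eta>1$ such that the following hold.
\begin{itemize}
\item[(i)] If $j\ge1$, $\bx_j\in X_m$ and $j+q_m\le n$, then
$\Lambda_2(x,n)\gtrsim\eta^ma_{j,n}^2$.
\item[(ii)] If $n>q_m$ and $\bx_{n-q_m}\in X_m$, then
$\Lambda_2(x,n)\gtrsim\eta^m\theta_m(\bx_{n-q_m},q_m)^{2\ell-2}$.
\item[(iii)] If $x\in X$ and $n\ge q_m$, then
$\omega(x,n)\lesssim\eta^{-m}+\max_{n-q_m<j\le n}\Lambda_2(x,j)^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S_k=\sum_{i=j}^{j+q_k-1}a_{i,n}^2$ for $k\le m$. We have
$a_{i,n}=Df^{q_k}(\bx_i)\,a_{i+q_k,n}$, and the first factor is bounded by
\eqref{return}. Since $q_{k+2}\ge2q_k$, it follows that
$S_{k+2}\ge(1+C^{-2})S_k$ for all large $k\le m-2$. This proves (i).
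Part (ii) is (i) for $j=n-q_m$, combined with \eqref{return}. For (iii), use
(i) when $j\le n-q_m$, and otherwise use
$\Lambda_2(x,n)\ge a_{j,n}^2\Lambda_2(x,j)$.
\end{proof}

Applying (ii) and (iii) at level $m-3$, we obtain
\begin{equation}\label{rate}
\omega(x,n)\lesssim\eta^{-m}\vartheta_m(x)^{2-2\ell}
\qquad(x\in X,\ q_{m-1}<n\le q_m).
\end{equation}
We shall often use the identity
\begin{equation}\label{step}
\Lambda_2(x,t+1)=1+f'(\bx_t)^2\Lambda_2(x,t).
\end{equation}
By (ii) and G2, $\Lambda_2(c,q_m+1)\gtrsim\eta^m$. Hence \eqref{step} and
\eqref{Km} give
\begin{equation}\label{Rlarge}
\delta_m^{2\ell-2}R(q_m)\longrightarrow\infty .
\end{equation}

\section{Central limit theorem for critical maps}\label{critical}

\subsection{The regular points (Theorem \ref{points})}

\subsubsection{Equivalence of the three conditions}
Since $a_{n,n}=1$, we have $\omega\ge1/\Lambda_2$, so (a) implies (b).
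Lemma \ref{growth}(iii) shows that (b) implies (a).

Suppose that $t\le q_m$ and $d_t\le\theta_0\delta_m$. By G2, the $t-1$ points
that precede $\bx_t$ stay $\theta_0\delta_m$ away from $c$, and so do the
$t-1$ points that precede $c$. By \eqref{D1} and G3, the sums
$\Lambda_2(x,t)$ and $R(t)$ are comparable term by term. Thus
\begin{equation}\label{deep}
\Lambda_2(x,t+1)\asymp1+d_t^{2\ell-2}R(t)\qquad(t\le q_m,\ d_t\le\theta_0\delta_m).
\end{equation}

Assume that (c) fails, so that $d_t^{2\ell-2}R(t)$ is bounded along a
sequence $t\to\infty$. Define $m$ by $q_{m-1}<t\le q_m$. Since $R$ is
increasing, \eqref{Rlarge} gives $d_t=o(\delta_m)$. By \eqref{deep}, (b) fails.

Assume that (b) fails. Take a sequence $n\to\infty$ along which
$\Lambda_2(x,n)$ is bounded and $\bx_n\to y\in X$. By continuity,
$\sum_{i\ge0}|Df^i(f^{-i}(y))|^2<\infty$. By \eqref{return},
\[
\min_{1\le i\le q_k}|f^{-i}(y)-c|=o(\delta_k).
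\]
Let $i_k$ attain this minimum. By G2 at level $k+1$, $i_k=i_{k+1}$ for
large $k$. Hence $y=f^i(c)$ for some $i\ge1$. Put $t=n-i$. Then $d_t\to0$,
and $\Lambda_2(x,t+1)$ is bounded because $Df^{i-1}(f(c))\ne0$.

If $d_t=0$ infinitely often, (c) fails. Otherwise let $k$ be the largest
index with $d_t\le\theta_0\delta_k$. Then $k\to\infty$ and
$d_t\asymp\delta_k$. If $q_k\le t$, then G2 and Lemma \ref{growth}(ii) give
$\Lambda_2(x,t+1)\gtrsim\eta^k$, which is impossible for large $t$. So
$t<q_k$, and \eqref{deep} shows that (c) fails.

\subsubsection{Proof of P1}
For fixed $n$, $w_n(x,\sigma)\to l_n$ almost surely as $\sigma\to0$. Together
with Lyapunov's central limit theorem, this gives the first assertion.

If $x$ is not regular, then $V_n\to V\in(0,\infty)$ along a subsequence. Write
$w_n=A_n+\xi_n/\sqrt{V_n}$, where $A_n$ is independent of $\xi_n$. If $w_n$
converges in law to a Gaussian, then $(A_n)$ is tight. So the Gaussian is the
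convolution of some law with that of $\xi_1/\sqrt V$. By Cram\'er's theorem
\cite[Section XV.8]{Fel}, $\xi_1$ is Gaussian.

\subsubsection{Proof of P2}
By \eqref{rate}, it is enough to prove the bounds on $\vartheta_m$ stated
in N3. For $x=f^l(c)$ we have $l+q_m\le q_{m+2}$ when $m$ is large. So G2 at
level $m+2$ gives $\vartheta_m(x)\gtrsim1$.

Next, $\mu(J_m(c))\le2/q_m$. By G1 and G2 there is $C$ such that the ball of
radius $\theta_0C^{-k}\delta_m$ about $c$ lies in $J_{m+k}(c)$. By invariance,
\[
\mu\Big\{x:\min_{1\le t\le q_m}d_t\le\theta_0C^{-k}\delta_m\Big\}
\le\frac{2q_m}{q_{m+k}}\le4\cdot2^{-k/2}.
\]
Take $k=\lceil4\log_2m\rceil$ and apply the Borel--Cantelli lemma.

For Lebesgue measure in class (C), let $\theta\le\theta_0$ and
$1\le t\le q_m$. On the arc $\{x:d_t\le\theta\delta_m\}$ we have
$Df^t\asymp\delta_m/\delta_m(f^{-t}(c))$, by G2, G3 and \eqref{D1}. So this
arc has length $O(\theta\,\delta_m(f^{-t}(c)))$. Since
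$\sum_{t=1}^{q_m}\delta_m(f^{-t}(c))\le2$, the union of these arcs has measure
$O(\theta)$. Take $\theta=m^{-2}$ and apply the Borel--Cantelli lemma again.

\subsubsection{Proof of P3 and P4}
The set $\bigcup_{n\ge N}\{x\in X:R(n)d_n^{2\ell-2}<1\}$ is open in $X$. It
contains the points $f^{-n}(c)$, $n\ge N$, which are dense by minimality.
Condition (c) fails on the intersection of these sets over $N$. This is P3.

Among the times $1,\dots,q_{k+6}$, at most one has
$d_t\le\theta_0\delta_{k+6}$. Since $q_{k+6}\ge8q_k$, there are $2q_k$
consecutive times with $d_t\gtrsim\delta_k$. If $n_k$ is the last of them,
Lemma \ref{growth}(ii) and (iii) give $\omega(x,n_k)\lesssim\eta^{-k}$.
This is P4. \qed

\subsection{The noise level (Theorem \ref{level} and Corollary \ref{exponents})}

\begin{lem}\label{upper}
Let $x\in X$ satisfy $d_t>0$ for $t\ge1$, and let $2\le n\le q_m+1$. Then
\[
\cN(x,n)\lesssim\min\big\{K_m/\vartheta_m(x),\ K_m+\Theta(x,n)\big\}.
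\]
\end{lem}

\begin{proof}
By G2, at most one time $t\in[1,n-1]$ has $d_t\le\theta_0\delta_m$. If there
is one, put $\theta=d_t/\delta_m$. Otherwise put $t=0$ and $\theta=1$. Let
$\theta^{(j)}=\theta$ for $j\le t$, and $\theta^{(j)}=1$ for $j>t$. Then
$\theta_m(\bx_j,n-j)\asymp\theta^{(j)}$, so by \eqref{D1}
\[
|a_{j,n}|\asymp(\theta^{(j)})^{\ell-1}\,\delta_m(\bx_n)/\delta_m(\bx_j).
\]
By \eqref{D2}, the nondecreasing radii
$r_j=\varepsilon_0(\theta^{(j)})^{\ell}\delta_m(\bx_n)$ are admissible if
the constant $\varepsilon_0>0$ is small. Hence
\[
\cN(x,n)^2\lesssim\theta^{-2}\sum_{j\le t}\delta_m(\bx_j)^{-2}
+\sum_{t<j\le n}\delta_m(\bx_j)^{-2}.
\]
By \eqref{Km} and G3, both sums are $O(K_m^2)$. This gives the first bound.
If $t\ge1$, then $\Lambda_2(x,t)\asymp\delta_m^2\sum_{j\le t}\delta_m(\bx_j)^{-2}$
by \eqref{D1}. So the first term on the right is comparable to
$\Lambda_2(x,t)/d_t^2$, which gives the second bound.
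\end{proof}

\begin{lem}\label{lower}
If $f$ has bounded type, $x\in X$ and $q_{m-1}<N\le q_m$, then
$\Theta(x,N)\gtrsim K_m$.
\end{lem}

\begin{proof}
Let $k=m-5$, so that $3q_k<N$. By G2 there is $t'\in(2q_k,3q_k]$ with
$\bx_{t'}\in J_k(c)$. If some $t\in[t'-q_k,t')$ has $d_t\le\theta_0\delta_k$,
choose that $t$. Otherwise put $t=t'$. In both cases $t>q_k$,
$\bx_t\in J_k(c)$, and the $q_k$ points before $\bx_t$ stay
$\theta_0\delta_k$ away from $c$. By \eqref{D1} and \eqref{Km},
$\Lambda_2(x,t)\gtrsim\delta_k^2K_k^2$. Since $d_t\le\delta_k$, we get
$\Theta(x,N)\gtrsim K_k$.

It remains to compare $K_m$ with $K_k$. The ratio $q_m/q_k$ is bounded.
Applying the upper bound in \eqref{D1} at level $k$ a bounded number of
times, we get $|Df^{q_m-j}(f^j(c))|\lesssim\delta_k/\delta_k(f^j(c))$ for
$1\le j\le q_m$. By \eqref{Km}, $\Lambda_2(c,q_m)\lesssim\delta_k^2K_k^2$,
and so $K_m\lesssim K_k$.
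\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Necessity in N1 is Theorem \ref{necessary}. For bounded type, Lemmas
\ref{upper} and \ref{lower} give $\cN(x,n)\lesssim\Theta(x,N)$ for $n\le N$
and large $N$. So sufficiency follows from Theorem \ref{main}.

Sufficiency in N2 follows from Lemma \ref{upper}, P2 and Theorem
\ref{main}. For necessity take $t=q_m-l$, so that $\bx_t=f^{q_m}(c)$. Then
\[
\Lambda_2(x,t)\ge\big(1-l\,\omega(c,q_m)\big)\Lambda_2(c,q_m).
\]
Hence $\Theta(x,q_m+1)\ge K_m/2$ for large $m$, and Theorem \ref{necessary}
applies.

The estimate in N3 follows from \eqref{BE}, \eqref{omega}, \eqref{rate} and
Lemma \ref{upper}. The bounds on $\vartheta_m$ were proved with P2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponents}]
Since $R$ is increasing, \eqref{scaling} and \eqref{Km} give
$R(n)\asymp n^{2\nu}$. So the first assertion is Theorem \ref{points}(c).
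The necessary conditions follow from Lemma \ref{lower} and Theorem
\ref{necessary}. The sufficient ones follow from Lemma \ref{upper}, the
bounds on $\vartheta_m$ and Theorem \ref{main}.
\end{proof}

\section{Typical orbits at the accumulation of period doubling}\label{typical}

In this section we prove Theorem \ref{basin}. For an orbit that avoids $c$,
put $v_j=|Df^j(x)|^{-1}$, so that $|a_{j,n}|=v_j/v_n$. Then
$a_{j,n}^2/\Lambda_2(x,n)=v_j^2/\sum_{i\le n}v_i^2$, and this is at most
$1/\Lambda_2(x,j)$. So the Lyapunov condition follows from
\begin{equation}\label{two}
\sum_jv_j^2=\infty\qquad\text{and}\qquad\Lambda_2(x,n)\to\infty .
\end{equation}
Property \eqref{two} passes from $f(x)$ to $x$. All but countably many
points of $I$ enter every $U_m$ \cite{CE}. So it suffices to prove
\eqref{two} for almost every $x\in U_{m_0}$, with $m_0$ large.

The difficulty is that an orbit gains expansion near the repelling periodic
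orbits on its way to the attractor. We show that this gain is typically at
most $e^{1.88}<6.56$ per level, which is less than $\kappa$.

\subsection{The first entry maps}

The rigorous enclosures of the fixed point in \cite{Lan} and \cite{BOT} give
\begin{align*}
g(x)={}&1-1.5276330x^2+0.1048152x^4+0.0267057x^6-0.0035274x^8\\
&+0.0000816x^{10}+0.0000253x^{12}-0.0000026x^{14}+\varrho(x),
\end{align*}
where $|\varrho|<10^{-4}$, $|\varrho'|<10^{-3}$ and
$|\varrho''|<5\cdot10^{-3}$ on $[0,1.375]$. Let $\beta=0.5493\ldots$ be the
fixed point of $g$ in $(0,1)$, and let $\bar\beta=\beta/|\lambda|$. The
functional equation gives $g(\bar\beta)=-\bar\beta$. We use only the
following consequences:
\begin{equation}\label{numbers}
\begin{gathered}
\bar\beta<1.375,\qquad g(1.1)<-\beta<g(1),\\
g'<-1.6\ \text{ and }\ -2.62<g''<0\quad\text{on }[\beta,1.1],\\
g'<-2.5\ \text{ and }\ |g''|<1.19\quad\text{on }[1,\bar\beta].
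\end{gathered}
\end{equation}
To check them, note that the second derivative of the polynomial is
increasing on $[0,\bar\beta]$. At $\beta,\,1,\,1.1,\,\bar\beta$ its values are
about $-2.608,\,-1.184,\,-0.69,\,1.00$. At $\beta,\,1,\,\bar\beta$ the first
derivative is about $-1.6012,\,-2.5029,\,-2.564$.

Let $F_m$ be $f^{2^m}|_{U_m}$, linearly rescaled to $[-1,1]$ with a maximum
at $0$. Then $F_m(y)\to g(\bar\beta y)/\bar\beta$ in $C^2([-1,1])$. (One
more renormalization extends the convergence from $I$ to the restrictive
interval.) Let $b=b_m$ be the positive fixed point of $F_m$, so that
$U_{m+1}=bU_m$. Define $\psi=\psi_m:[-b,1]\to[b,1]$ by $F_m(\psi(y))=-y$.
Then $\psi'=|F_m'|^{-1}\circ\psi$ and $\psi''=(F_m''/|F_m'|^3)\circ\psi$.
By \eqref{numbers}, for $m\ge m_0$,
\begin{equation}\label{psi}
\begin{gathered}
0.399<b<0.4,\\
0<\psi'<0.625\ \text{ and }\ -0.88<\psi''<0\quad\text{on }[-b,b],\\
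0<\psi'<0.4\ \text{ and }\ |\psi''|<0.105\quad\text{on }[b,1].
\end{gathered}
\end{equation}

For $y\in[0,1)$ let $t_m(y)$ be the least $t\ge0$ with $|F_m^t(y)|<b$, and
put $G_m(y)=|F_m^{t_m(y)}(y)|/b$. We ignore the countably many points where
this is undefined. The inverse branches of $G_m$ are $u\mapsto bu$, on which
$t_m=0$, and $u\mapsto\psi^t(\pm bu)$ for $t\ge1$, on which $t_m=t$. They
contract by a factor $0.4$ or less. By \eqref{psi}, the ratio of their second
derivative to their first is uniformly bounded. So their compositions have
uniformly bounded distortion.

Let $T_m$ be the first time at which $x\in U_{m_0}$ enters $U_m$, and let
$y_m=2|\bx_{T_m}|/\delta_m$. Then $y_{m+1}=G_m(y_m)$ and
$T_{m+1}=T_m+2^mt_m(y_m)$. Let $D_m$ be the \emph{cylinder} of level $m$
containing $y_{m_0}$, that is, the domain of the corresponding branch of
$G_{m-1}\circ\dots\circ G_{m_0}$. Bounded distortion gives
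\begin{equation}\label{entry}
v_{T_m}\asymp|D_m|/\delta_m .
\end{equation}

\subsection{An entropy estimate}

The first lemma is an explicit inequality of Lasota--Yorke type.

\begin{lem}\label{density}
Let $\rho$ be a probability density on $[0,1]$ with Lipschitz constant $L$.
Its image under $G_m$ has a density with Lipschitz constant at most
$0.44L+0.261$. If $L\le0.47$, then $\int t_m\,\rho\le1.14$.
\end{lem}

\begin{proof}
We have $H:=\max\rho\le1+L/2$. On $[b,1]$ put
$\Sigma=\sum_{t\ge0}(\rho\circ\psi^t)(\psi^t)'$. Then
$\Sigma=\rho+(\Sigma\circ\psi)\psi'$. Applying \eqref{psi} to the partial
sums, we get
\[
0\le\Sigma\le\tfrac53H,\qquad
\Lip\Sigma\le\frac{L+0.105\cdot\frac53H}{1-0.16}\le1.191L+0.209H .
\]
The image density is
\[
\tilde\rho(u)=b\Big[\rho(bu)+\sum_\pm\Sigma(\psi(\pm bu))\,\psi'(\pm bu)\Big].
\]
In its derivative, the two terms containing $\psi''$ have opposite signs,
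since $\psi''<0$ on $[-b,b]$. Therefore
\[
\Lip\tilde\rho\le0.16\big[L+2(0.625)^2\Lip\Sigma+0.88\cdot\tfrac53H\big]
\le0.309L+0.261H\le0.44L+0.261 .
\]

For $j\ge1$, the set $\{t_m\ge j\}$ is an interval $[1-e_j,1]$ with
$e_j\le0.601\cdot0.4^{j-1}$. For any $0\le e\le1$,
\[
\int_{1-e}^1\rho-e=\int_{1-e}^1\int_0^{1-e}\big(\rho(u)-\rho(u')\big)\,du'\,du
\le\frac L2\,e(1-e).
\]
The function $e+0.235\,e(1-e)$ is increasing on $[0,1]$. Summing over $j$,
\[
\int t_m\,\rho\le1.235\cdot\frac{0.601}{0.6}-0.235\cdot\frac{0.601^2}{0.84}<1.14 .
\qedhere
\]
\end{proof}

\begin{lem}\label{entropy}
For almost every $y_{m_0}$,
\[
Z:=\liminf_{m\to\infty}\frac1m\log\frac1{|D_m|}\le1.88 .
\]
\end{lem}

\begin{proof}
Fix a cylinder $D$ of level $k$, and let $\Ep_D$ denote the average over $D$.
When $y_{m_0}$ is uniform in $D$, the density of $y_k$ is Lipschitz. Since
$0.261/(1-0.44)<0.47$, Lemma \ref{density} gives $\Ep_D\,t_i(y_i)\le1.14$
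for all large $i$.

Give a branch with entry time $t$ the weight $\frac{11}{29}(\frac9{20})^t$.
There is one branch with $t=0$ and there are two for each $t\ge1$, so the
weights add up to $1$. Their products define a probability vector on the
cylinders of level $m$ inside $D$. By Jensen's inequality,
\[
\Ep_D\log\frac{|D|}{|D_m|}\le
\sum_{i=k}^{m-1}\Big(\log\frac{29}{11}+\log\frac{20}9\cdot\Ep_D\,t_i(y_i)\Big).
\]
We have $\log\frac{29}{11}+1.14\log\frac{20}9<1.88$. So Fatou's lemma gives
$\Ep_DZ\le1.88$. This holds for every cylinder $D$, and the cylinders
generate the Borel sets up to null sets. By martingale convergence,
$Z\le1.88$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{basin}}

By \eqref{D1}, $v_{T_m+i}\gtrsim v_{T_m}\delta_m/\delta_m(\bx_{T_m+i})$ for
$1\le i\le2^m$. Together with \eqref{Km} and \eqref{entry}, this gives
\begin{equation}\label{block}
\sum_{i=1}^{2^m}v_{T_m+i}^2\gtrsim|D_m|^2K_m^2\asymp\big(|D_m|\,\kappa^m\big)^2 .
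\end{equation}
Since $\log\kappa>1.889$, Lemma \ref{entropy} shows that the right side is
unbounded for almost every $x$. So $\sum v_j^2=\infty$.

When $y_{m_0}$ is uniform in $[0,1]$, Lemma \ref{density} shows that the
densities of the $y_m$ are uniformly bounded. By the Borel--Cantelli lemma,
$y_m\ge m^{-2}$ for large $m$, almost surely. Given a large $n$, let $m$ be
the largest index with $T_m+2^m<n$. Then $\bx_{n-2^m}\in X_m$ and
$n\le T_{m+1}+2^{m+1}$. Before time $T_{m+1}+2^{m+1}$, the orbit visits
$U_{m+1}$ only at time $T_{m+1}$. Hence
$\theta_m(\bx_{n-2^m},2^m)\gtrsim y_{m+1}$, and Lemma \ref{growth}(ii) gives
$\Lambda_2(x,n)\gtrsim\eta^mm^{-4}\to\infty$. This proves \eqref{two}. The
Gaussian limit follows as in the proof of P1.

For the last assertion, intersect nested cylinders to obtain a point with
$t_m(y_m)=2$ for all $m\ge m_0$. It enters every $U_m$, so it lies in the
basin. By \eqref{psi}, $|D_m|\lesssim(0.4\cdot0.625\cdot0.4)^m=10^{-m}$.
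At the times $T_m\le j<T_{m+1}$ the orbit stays outside $U_{m+1}$. So the
estimate behind \eqref{block} can be reversed, and
\[
\sum_{T_m<j\le T_{m+1}}v_j^2\lesssim(\kappa/10)^{2m}.
\]
Thus $\sum v_j^2<\infty$, and $\omega(x,n)\ge v_1^2/\sum_jv_j^2>0$ for all $n$.
\qed

\section{Possible extensions of the results}\label{extensions}

The following questions are not settled here.
\begin{itemize}
\item[1.] For rotation numbers of unbounded type, we prove that the noise
level is optimal only on the critical orbit and for the time horizons
$q_m+1$. At other horizons we do not expect N3 to be sharp, because of the
long passages near almost parabolic points.
\item[2.] Optimality is meant throughout for the CLT up to a given time.
Along one prescribed sequence of times we prove only sufficient conditions
on $\sigma$. We have not determined the optimal noise level for points off
the attractor.
\item[3.] Theorem \ref{basin} rests on a numerical comparison between an
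entropy and $\log\kappa$. We have not made this comparison for $\ell\ge4$.
For renormalizations of long period, where typical orbits have long chaotic
transients, we expect it to go the other way.
\item[4.] Unimodal maps of unbounded type and maps with several critical
points are not covered.
\end{itemize}

\begin{thebibliography}{dMvS93}

\bibitem[BOT21]{BOT} A. Burbanks, A. Osbaldestin and J. Thurlby,
\emph{Rigorous computer-assisted bounds on renormalisation fixed point
functions, eigenfunctions, and universal constants}, arXiv:2103.05991.

\bibitem[CE80]{CE} P. Collet and J.-P. Eckmann, \emph{Iterated Maps on the
Interval as Dynamical Systems}, Birkh\"auser, 1980.

\bibitem[CNR81]{CNR} J. Crutchfield, M. Nauenberg and J. Rudnick,
\emph{Scaling for external noise at the onset of chaos}, Phys. Rev. Lett.
\textbf{46} (1981), 933--935.

\bibitem[dFdM99]{dFdM} E. de Faria and W. de Melo, \emph{Rigidity of critical
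circle mappings I}, J. Eur. Math. Soc. \textbf{1} (1999), 339--392.

\bibitem[dFG16]{dFG} E. de Faria and P. Guarino, \emph{Real bounds and
Lyapunov exponents}, Discrete Contin. Dyn. Syst. \textbf{36} (2016),
1957--1982.

\bibitem[DL07]{DL} O. D\'iaz-Espinosa and R. de la Llave,
\emph{Renormalization and central limit theorem for critical dynamical systems
with weak external noise}, J. Mod. Dyn. \textbf{1} (2007), 477--543.
Numbering refers to arXiv:math/0611514.

\bibitem[DMA22]{DMA} A. Dzhalilov, D. Mayer and A. Aliyev, \emph{The
thermodynamic formalism and the central limit theorem for stochastic
perturbations of circle maps with a break}, Russ. J. Nonlinear Dyn.
\textbf{18} (2022), 253--287.

\bibitem[dMvS93]{dMvS} W. de Melo and S. van Strien, \emph{One-Dimensional
Dynamics}, Springer, 1993.

\bibitem[Fel71]{Fel} W. Feller, \emph{An Introduction to Probability Theory
and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

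\bibitem[Lan82]{Lan} O. E. Lanford III, \emph{A computer-assisted proof of the
Feigenbaum conjectures}, Bull. Amer. Math. Soc. \textbf{6} (1982), 427--434.

\bibitem[Pet75]{Pet} V. V. Petrov, \emph{Sums of Independent Random
Variables}, Springer, 1975.

\bibitem[SWM81]{SWM} B. Shraiman, C. E. Wayne and P. C. Martin, \emph{Scaling
theory for noisy period-doubling transitions to chaos}, Phys. Rev. Lett.
\textbf{46} (1981), 935--939.

\bibitem[VSK84]{VSK} E. B. Vul, Ya. G. Sinai and K. M. Khanin,
\emph{Feigenbaum universality and the thermodynamic formalism}, Russian Math.
Surveys \textbf{39} (1984), no. 3, 1--40.

\bibitem[Yoc84]{Yoc} J.-C. Yoccoz, \emph{Il n'y a pas de contre-exemple de
Denjoy analytique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984),
141--144.

\end{thebibliography}

\end{document}
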